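\documentclass{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\def\BN{\mathbb N}
\def\BZ{\mathbb Z}
\def\A{\mathcal A}
\def\F{\mathcal F}
\def\K{\mathcal K}
\def\R{\mathcal R}
\def\e{\epsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\tr{\operatorname{tr}}
\def\inv{\operatorname{inv}}
\def\rot{\operatorname{rot}}
\def\exc{\operatorname{exc}}
\def\mult{\operatorname{mult}}
\def\Ferm{\operatorname{Ferm}}

\begin{document}

\title{A short proof of the non-commutative formula for the colored Jones
function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The colored Jones function attaches to a knot one Laurent polynomial for each
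irreducible representation of $\mathfrak{sl}_2$. Garoufalidis and Loebl
expressed it through the inverse of the fermionic partition function of a
right-quantum matrix that is read off a knot diagram. We prove this formula for
every diagram, starting from the $R$-matrix. The proof rests on a cancellation
of cycles in a directed graph and on the vanishing of an intersection number in
the plane. It needs no cabling, no special ordering of rows and columns, and no
appeal to the quantum MacMahon Master Theorem. We also show that one
commutation rule of the original formulation contradicts its evaluation map.
Our statement corrects this, and gives each term the value that the original
proof assigns to it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The colored Jones function and determinants}

The Alexander polynomial of a knot is the determinant of a matrix indexed by
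the arcs of a diagram. The Jones polynomial \cite{J} is usually computed in
another way, as a {\em state sum}, and so is the {\em colored Jones function}
$J_n$, \cite{RT}. Here $J_n$ belongs to the $(n+1)$-dimensional irreducible
representation of $\mathfrak{sl}_2$ and equals $1$ on the unknot. The
Melvin-Morton-Rozansky conjecture, proved by Bar-Natan and Garoufalidis
\cite{BG}, says that a limit of the $J_n$ is the inverse of the Alexander
polynomial. Garoufalidis and Loebl \cite[Theorem 2]{GL} found that $J_n$ is an
inverse determinant before any limit is taken, once the entries of the matrix
are made {\em non-commutative}. Independently, and building on work of Rozansky
\cite{Ro}, Huynh and L\^e \cite{HL} obtained a formula of this kind for closed
braids, with a different matrix.

The argument of \cite{GL} has two halves. The first applies a formula of Lin
and Wang \cite{LW} to the $n$-cable of the diagram, and arrives, after a long
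enumeration, at a sum over {\em flows} on the arc-graph. The second constructs
special orderings of the rows and columns, invokes the quantum MacMahon Master
Theorem of \cite{GLZ}, and sorts the resulting monomials. Kaiser and Mishra
\cite{KM} replaced the first half: they matched the sum over flows, term by
term, with the $R$-matrix state sum, and extended it to links. The shortest
earlier route that we know is thus \cite{KM}, followed by \cite{GLZ} and
\cite[Section 5]{GL}.

The purpose of this paper is to replace that route by two observations.
\begin{itemize}
\item
If the empty positions of the matrix are filled with zeros, entries from
different rows can be taken to commute up to a power of $q$. The inverse of the
determinant is then found from the identity $(1-1)^l=0$, and the order of the
vertices plays no role.
\item
In a suitable basis, an entry of the $R$-matrix is the local weight of a flow
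times a power of $q$. Up to a constant, the exponents add up to a multiple of
an intersection number in the plane, which is zero.
\end{itemize}
The only input from quantum topology is the definition of $J_n$.

Both observations have precedents. The cancellation is that of Cartier and
Foata \cite{CF}, and we phrase it with stacks as in \cite{W}. Its $q$-version
for general matrices is in Konvalinka-Pak \cite{KP}, and the normalization of
words that absorbs $q$ is the ``$1=q$'' principle of Foata-Han \cite{FH}. The
dictionary between flows and states is that of \cite{KM}. The unwanted powers
of $q$ are removed by a conjugation in the case of braids in \cite{Ro,HL}, and
by a planarity argument in the case $n=1$ in \cite[Appendix B]{GL}, following
\cite{LW}.

\subsection{Statement of the main result}

Let $\K$ be a diagram of an oriented knot with $N+1$ crossings. Number its arcs
$\alpha_1,\dots,\alpha_{N+1}$ along the knot, and give the number $v$ to the
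crossing at which $\alpha_v$ ends. Let $\e_v=\pm1$ be the sign of this crossing
and $\omega=\sum_v\e_v$ the writhe. Cut the {\em special arc} $\alpha_{N+1}$
just before its end and, viewing $\K$ on the sphere, send the cut to infinity.
We draw the resulting {\em long knot} $K$ so that its two ends, and both
strands at each crossing, point upwards.

The crossings divide $K$ into {\em partarcs}. Each has an integer {\em rotation
number}, the number of counterclockwise turns of its tangent. Let $\rot(K)$ be
the sum of these numbers, and put
$$
\delta(K,n)=\tfrac n2\,(\rot(K)-\omega).
$$
This is an integer. Indeed, $\rot(K)$ is the signed number of closed circles
left when all crossings are smoothed, and each smoothing changes the number of
components by one.

\begin{definition}
\label{def.graph}
The {\em arc-graph} $G_K$ has vertices $1,\dots,N$. It has a {\em blue} edge
$u_v$ from $v$ to $v+1$, and a {\em red} edge $r_v$ from $v$ to $v'$, where
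$\alpha_{v'}$ is the arc that passes over the crossing $v$. Edges that would
end at $N+1$ are omitted. We write $s(e)$ and $t(e)$ for the tail and the head
of an edge $e$.

Each edge $e$ determines a path $\gamma_e$ in $K$. For $e=u_v$ it is the arc
$\alpha_{v+1}$, and for $e=r_v$ it is the part of $\alpha_{v'}$ that follows
the overpass at $v$. Let $\rot(e)$ be the sum of the rotation numbers along
$\gamma_e$. The {\em transition matrix} $B_K$ is the $N$ by $N$ matrix
$$
(B_K)_{ij}=\sum_{s(e)=i,\ t(e)=j}q^{-\rot(e)}\,e .
$$
\end{definition}

\begin{definition}
\label{def.alg}
Think of an edge $e$ as lying in row $s(e)$ and column $t(e)$. The algebra $\A$
is generated over $\BZ[q^{\pm1}]$ by the edges, with the following relations:
\begin{enumerate}
\item
$ba=q^{\e_v-1}ab$ if $a$ is to the left of $b$ in row $v$;
\item
$bc=q^{-2}cb$ if $b$ is strictly above and strictly to the right of $c$;
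\item
$ca=qac$ if $a$ is above $c$ in the same column, and $ad=da$ if $a$ is strictly
above and strictly to the left of $d$.
\end{enumerate}
If $u_v$ and $r_v$ lie in the same position, then (1) is replaced by
$r_vu_v=q^{\e_v}u_vr_v$.
\end{definition}

By (2) and (3), every minor
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of $B_K$ satisfies
\begin{equation}
\label{eq.rq}
ca=qac,\qquad db=qbd,\qquad ad=da+q^{-1}cb-qbc,
\end{equation}
that is, $B_K$ is {\em right-quantum}. There is exactly one relation for each
pair of generators, so $\A$ is a skew polynomial ring. It has a basis of {\em
canonical monomials} $C(f)=\prod_e e^{f(e)}$, where $f$ is any function from
the edges to $\BN=\{0,1,\dots\}$. The factors are ordered by column, then by
row, and blue before red in case of a tie.

For a word $w=e_1\cdots e_l$ in the edges we put
$$
\la w\ra=q^{\inv(t(e_1),\dots,t(e_l))-\inv(s(e_1),\dots,s(e_l))}\,w\ \in\A,
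$$
where $\inv(x_1,\dots,x_l)$ counts the pairs $i<j$ with $x_i>x_j$.

\begin{definition}
\label{def.eval}
Given $f$, let $m_v=f(u_v)$ and $k_v=f(r_v)$, with the value $0$ if the edge is
absent. Let $p_v$ be the sum of $f(e)$ over the edges $e$ whose path $\gamma_e$
enters the crossing $v$ on the overstrand. Put
$$
\exc(f)=\sum_v\e_vm_vp_v,\qquad
\beta_n(f)=\prod_v\Big(q^{-\e_vnm_v}\prod_{j=0}^{k_v-1}
\big(1-q^{-\e_v(n-p_v-j)}\big)\Big).
$$
The {\em $n$-evaluation} is the $\BZ[q^{\pm1}]$-linear map
$\tr_n:\A\to\BZ[q^{\pm1}]$ given by
$$
\tr_n\la C(f)\ra=q^{\exc(f)}\beta_n(f).
$$
\end{definition}

\begin{definition}
For an $l$ by $l$ matrix $A$, with principal submatrices $A_J$, let
$$
{\det}_q(A)=\sum_{\pi\in S_l}(-q)^{-\inv(\pi)}A_{\pi(1)1}\cdots A_{\pi(l)l},
\qquad
\Ferm(A)=\sum_{J\subseteq\{1,\dots,l\}}(-1)^{|J|}{\det}_q(A_J).
$$
\end{definition}

For $q=1$ and commuting entries, the {\em fermionic partition function}
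$\Ferm(A)$ is $\det(I-A)$. Since $\Ferm(B_K)$ has constant term $1$, it has an
inverse in the completion of $\A$ by degree. We evaluate the inverse one
canonical monomial at a time.

\begin{theorem}
\label{thm.main}
For every knot diagram $\K$ and every $n\in\BN$, only finitely many terms of
$1/\Ferm(B_K)$ have a nonzero $n$-evaluation, and
$$
J_n(\K,q)=q^{\delta(K,n)}\,\tr_n\frac1{\Ferm(B_K)}.
$$
The same holds for every matrix $B'_K$ obtained by applying one permutation to
both the rows and the columns of $B_K$, when $\A$, $C(f)$ and $\la w\ra$ are
defined using the new order of the vertices.
\end{theorem}

As in \cite{GL}, the Melvin-Morton-Rozansky conjecture follows. Let $\Delta$
denote the Alexander polynomial, with $\Delta(\K,1)=1$.

\begin{corollary}
\label{cor.MMR}
Let $x=\exp(h)$. Then $J_n(\K,x^{1/n})$ converges coefficientwise in
$\mathbb Q[[h]]$, as $n\to\infty$, to a power of $x$ times $1/\Delta(\K,x)$.
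\end{corollary}

\subsection{Comparison with the original statement}

All references to \cite{GL} are to the arXiv edition of March 7, 2005. The
matrix, the function $\Ferm$, the row relations (1), the relations
\eqref{eq.rq}, the canonical monomials and the product $\beta_n$ are taken from
there. So is $\delta(K,n)$ when $\omega=0$. The hypotheses of \cite{GL} that
$\omega=0$ and that $\K$ has no kinks are not needed.

Theorem \ref{thm.main} is nevertheless not the printed statement word for word.
In \cite{GL} the empty positions of row $i$ hold a variable $z_i$, canonical
monomials that contain a $z_i$ evaluate to $0$, the exponent in (2) depends on
the minor, and $C(f)$ evaluates to $\beta_n(f)$. {\em These conventions are
contradictory}: Appendix \ref{sec.app} gives a diagram for which they define no
evaluation map, however the rows and columns are ordered. Some correction is
therefore unavoidable.

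The variable exponent serves one purpose in \cite{GL}. It is there to produce
the factor $q^{\exc(f)}$ when the terms of the inverse are sorted; see
\cite[Observation 2 and Corollary 5.4]{GL}. We use instead the exponent $-2$,
the only one that avoids the contradiction, and we put the intended outcome of
the sorting into Definition \ref{def.eval}. This multiplies the value of $C(f)$
by a power of $q$ that does not depend on $n$. Every $f$ then contributes to
Theorem \ref{thm.main} exactly what it contributes in the proof of
\cite[Theorem 2]{GL}.

\section{Flows on the arc-graph and the inverse of a quantum determinant}

\begin{definition}
A function $f$ from the edges of $G_K$ to $\BN$ is a {\em flow} if
$\sum_{t(e)=v}f(e)=\sum_{s(e)=v}f(e)$ for all $v$. Let $\F$ be the set of
flows. A word is {\em balanced} if the multiplicities of its letters form a
flow. We put
$$
\rot(f)=\sum_ef(e)\rot(e),\qquad
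\mult_q(f)=\prod_v\binom{m_v+k_v}{k_v}_{q^{\e_v}},
$$
where the factorials and binomial coefficients are built from
$(i)_q=(1-q^i)/(1-q)$.
\end{definition}

\begin{theorem}
\label{thm.inverse}
In the completion of $\A$ we have
$$
\frac1{\Ferm(B_K)}=\sum_{f\in\F}q^{-\rot(f)}\mult_q(f)\,\la C(f)\ra .
$$
\end{theorem}

All the powers of $q$ are handled by the next lemma.

\begin{lemma}
\label{lem.words}
{\rm(a)} Exchanging two adjacent letters of $w$ with different tails does not
change $\la w\ra$.

{\rm(b)} If $u_v$ and $r_v$ are adjacent in $w$ and in canonical order, then
exchanging them multiplies $\la w\ra$ by $q^{\e_v}$.

{\rm(c)} If $w$ and $w'$ are balanced, then $\la w\ra\la w'\ra=\la ww'\ra$.
\end{lemma}

\begin{proof}
An exchange affects only the inversions between the two letters, so (a) and (b)
can be checked on words of length two. In the notation of Definition
\ref{def.alg},
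$$
\la ca\ra=q^{-1}ca=\la ac\ra,\quad
\la da\ra=da=\la ad\ra,\quad
\la bc\ra=qbc=q^{-1}cb=\la cb\ra,\quad
\la ba\ra=qba=q^{\e_v}\la ab\ra .
$$
For two edges in the same position, (b) is the defining relation. In (c), the
number of inversions between a letter of $w$ and a letter of $w'$ is the same
for heads as for tails, because the heads and the tails of a balanced word form
the same multiset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.inverse}]
Rescaling the generators is an automorphism of $\A$, so we may suppose that all
$\rot(e)$ vanish. A monomial of ${\det}_q((B_K)_J)$ is the product of the edges
in a collection $S$ of vertex-disjoint directed cycles that covers $J$. Its
heads increase and its tails have $\inv(\pi)$ inversions. Also
$(-1)^{|J|+\inv(\pi)}=(-1)^{|S|}$, where $|S|$ is the number of cycles. Hence
$$
\Ferm(B_K)=\sum_S(-1)^{|S|}\la S\ra .
$$

A {\em stacking} is a balanced word $P=w_1\cdots w_N$ in which every letter of
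$w_v$ has tail $v$. We call $w_v$ the stack at $v$, and its first letter the
top. Let $Z=\sum_P\la P\ra$, the sum over all stackings. By Lemma
\ref{lem.words}(a) and (c) we have $\la S\ra\la P'\ra=\la P\ra$, where $P$
arises from the stacking $P'$ by putting each edge of $S$ on top of the stack
at its tail.

Fix a nonempty stacking $P$, and let $\Gamma$ be the graph formed by the tops
of its stacks. The pairs $(S,P')$ that give $P$ correspond to the collections
$S$ contained in $\Gamma$. Each vertex with a nonempty stack has exactly one
outgoing edge in $\Gamma$. The head of this edge again has a nonempty stack,
since $P$ is balanced. So $\Gamma$ has $l\geq1$ directed cycles, and they are
pairwise disjoint. Thus $S$ is an arbitrary subset of these $l$ cycles, and the
signs $(-1)^{|S|}$ add up to $(1-1)^l=0$. Only the empty stacking survives, and
$\Ferm(B_K)\,Z=1$.

Finally, the stackings with a given flow $f$ are obtained by arranging $m_v$
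blue and $k_v$ red letters in each stack. The sum of $q^{\inv}$ over the
arrangements of $m$ zeros and $k$ ones is $\binom{m+k}k_q$. By Lemma
\ref{lem.words}(a) and (b), these stackings therefore contribute
$\mult_q(f)\la C(f)\ra$ to $Z$.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}

The other ingredient is the following formula, which is \cite[Theorem 7]{GL}.
We prove it in Section \ref{sec.state}.

\begin{theorem}
\label{thm.flow}
For each $n\in\BN$, only finitely many flows have $\beta_n(f)\neq0$, and
$$
J_n(\K,q)=q^{\delta(K,n)}\sum_{f\in\F}q^{\exc(f)-\rot(f)}\mult_q(f)\,\beta_n(f).
$$
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Applying $\tr_n$ to Theorem \ref{thm.inverse} gives the sum in Theorem
\ref{thm.flow}. The proof of Theorem \ref{thm.inverse} is valid for any linear
order of the vertices, and this sum does not involve the order. The claim about
$B'_K$ follows.
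\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.MMR}]
For $q=\exp(h/n)$, the series $\beta_n(f)$ is divisible by $h^{\sum_vk_v}$. A
flow is determined by the $k_v$, since the blue edges form a path. So each
coefficient in $h$ of the sum in Theorem \ref{thm.flow} involves a finite set
of flows that is independent of $n$, and we may pass to the limit term by term.
In the limit $q$ becomes $1$, while $q^n=x$. By Theorem \ref{thm.inverse} at
$q=1$, the sum tends to $1/\det(I-W)$, where $W$ is $B_K$ with $q=1$,
$u_v=x^{-\e_v}$ and $r_v=1-x^{-\e_v}$. Now $I-W$ is the Alexander matrix of the
Wirtinger presentation with one row and one column deleted. Its determinant is
$\Delta(\K,x)$ up to a power of $x$, and $q^{\delta(K,n)}$ is a fixed power of
$x$.
\end{proof}

\begin{example}
Close the left strand of the positive braid $\sigma_1^3$ to get a long trefoil.
Then $\omega=3$, $\rot(K)=1$, and
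$$
B_K=\begin{pmatrix}0&q^{-1}u_1\\r_2&0\end{pmatrix},\qquad
\frac1{\Ferm(B_K)}=\frac1{1-q^{-2}r_2u_1}=\sum_{m\geq0}q^{-m}\la r_2^mu_1^m\ra .
$$
Hence $J_n=q^{-n}\sum_{m\geq0}q^{-m(n+1)}\prod_{j=0}^{m-1}(1-q^{j-n})$, and
$J_1=q^{-1}+q^{-3}-q^{-4}$. This agrees with the computation in \cite{HL},
whose variable is our $q^{-1}$.
\end{example}

\section{A state sum for the colored Jones function}
\label{sec.state}

\subsection{The $R$-matrix}

We recall the definition of $J_n$; see \cite{RT} and \cite[Chapter 4]{O}. The
algebra $U_q(\mathfrak{sl}_2)$ has the relations $[H,E]=2E$, $[H,F]=-2F$ and
$(q^{1/2}-q^{-1/2})[E,F]=q^{H/2}-q^{-H/2}$. Its irreducible module $V_n$ of
dimension $n+1$ has a basis $\xi_0,\dots,\xi_n$ with
$$
H\xi_i=(2i-n)\xi_i,\qquad F\xi_i=(i)_{q^{-1}}\,\xi_{i-1},\qquad
(q^{1/2}-q^{-1/2})E\xi_i=q^{n/2}(1-q^{i-n})\,\xi_{i+1}.
$$
With $X=(q^{1/2}-q^{-1/2})E\otimes F$, the universal $R$-matrix and its inverse
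are
$$
\R=q^{H\otimes H/4}\sum_{k\geq0}\frac{X^k}{(k)_{q^{-1}}!},\qquad
\R^{-1}=\sum_{k\geq0}\frac{(-X)^k}{(k)_q!}\;q^{-H\otimes H/4}.
$$
Place $\R^{\e_v}$ at each crossing $v$ of $K$, with the first tensor factor on
the overstrand. Place $q^{-\rho H/2}$ on each partarc, where $\rho$ is its
rotation number. Contracting these tensors along $K$ gives a scalar
endomorphism of $V_n$, and the scalar is
\begin{equation}
\label{eq.RT}
q^{\omega n(n+2)/4}J_n(\K,q).
\end{equation}

The operators $\R^{\pm1}$ raise the index on the overstrand by some $k\geq0$,
and lower the index on the understrand by the same $k$.

\begin{lemma}
\label{lem.R}
For $\e=\pm1$, the coefficient of $\xi_{p+k}\otimes\xi_m$ in
$\R^\e(\xi_p\otimes\xi_{m+k})$ is
$$
q^{\e n^2/4}\cdot q^{\e n(m-p)/2}\cdot\binom{m+k}k_{q^\e}\,q^{\e m(p-n)}
\prod_{j=0}^{k-1}\big(1-q^{-\e(n-p-j)}\big).
$$
\end{lemma}

\begin{proof}
The corresponding coefficient for the operator $X^k/(k)_{q^{-1}}!$ is
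$$
q^{nk/2}\binom{m+k}k_{q^{-1}}\prod_{j=0}^{k-1}(1-q^{p+j-n}).
$$
For $\R$, multiply it by $q^{(2p+2k-n)(2m-n)/4}$ and use
$q^{mk}\binom{m+k}k_{q^{-1}}=\binom{m+k}k_q$. For $\R^{-1}$, multiply it by
$(-1)^kq^{-k(k-1)/2}q^{-(2p-n)(2m+2k-n)/4}$ and use
$$
(-1)^kq^{-k(k-1)/2}\prod_{j=0}^{k-1}(1-q^{p+j-n})
=q^{k(p-n)}\prod_{j=0}^{k-1}(1-q^{n-p-j}).
$$
In both cases the remaining power of $q$ has exponent
$\e\,(n^2/4+mp-n(m+p)/2)$, as claimed.
\end{proof}

\subsection{States and flows}

\begin{definition}
A {\em state} colors the partarcs of $K$ by elements of $\BN$, subject to two
conditions. The two unbounded partarcs have color $0$. At each crossing $v$
there are $p_v,m_v,k_v\in\BN$ such that the color changes from $p_v$ to
$p_v+k_v$ along the overstrand, and from $m_v+k_v$ to $m_v$ along the
understrand.
\end{definition}

\begin{lemma}
\label{lem.states}
The map $f\mapsto\sum_ef(e)\gamma_e$ is a bijection from flows to states, under
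which the two meanings of $p_v,m_v,k_v$ agree. If the state of $f$ has a color
greater than $n$, then $\beta_n(f)=0$.
\end{lemma}

\begin{proof}
In a state, the color does not decrease along an arc. The final piece of the
special arc ends with color $0$, and its initial piece is a single unbounded
partarc. So the special arc has color $0$ throughout, and $m_v$ or $k_v$
vanishes whenever the corresponding edge is absent from $G_K$. Any other arc
$\alpha_v$ starts with color $m_{v-1}$ (where $m_0=0$) and gains $k_i$ as it
passes over a crossing $i$. Thus the state is $\sum_ef(e)\gamma_e$ for the
unique $f$ with $f(u_v)=m_v$ and $f(r_v)=k_v$. Conversely, for any $f$ this
coloring satisfies all the conditions on a state, except perhaps that
$\alpha_v$ ends with color $m_v+k_v$ for $v\leq N$. That condition is the flow
equation at $v$.

If some color exceeds $n$, follow $K$ until this first happens. We are then on
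the overstrand of a crossing with $p_v\leq n<p_v+k_v$, and the factor of
$\beta_n(f)$ with $j=n-p_v$ is zero.
\end{proof}

\begin{lemma}
\label{lem.plane}
Every state satisfies $\sum_{v=1}^{N+1}\e_v(m_v-p_v)=0$.
\end{lemma}

\begin{proof}
The partarcs, weighted by their colors, form a compactly supported $1$-cycle
$\zeta$ in the plane. Push $K$ slightly to its left to obtain a curve $K'$.
Since $\zeta$ is a boundary and both ends of $K'$ are at infinity, their
intersection number is $0$. The curve $K'$ meets $K$ only near the crossings.
Near each crossing it meets the upper left and the lower left partarc once
each, with opposite signs. With a suitable orientation of the plane, every
crossing therefore contributes its upper left color minus its lower left color.
This is $m_v-p_v$ at a positive crossing and $(p_v+k_v)-(m_v+k_v)$ at a
negative one.
\end{proof}

\subsection{Proof of Theorem \ref{thm.flow}}

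Compute the scalar \eqref{eq.RT} as the matrix entry from $\xi_0$ to $\xi_0$.
It is a sum over the finitely many states whose colors are at most $n$. By
Lemma \ref{lem.states} we may index these by flows, and every other flow has
$\beta_n(f)=0$.

Fix such a state, with flow $f$. A partarc with color $i$ and rotation number
$\rho$ contributes $q^{\rho(n/2-i)}$, so the partarcs together contribute
$q^{n\rot(K)/2-\rot(f)}$. The crossings contribute the product of the
coefficients in Lemma \ref{lem.R}. The factors $q^{\e_vn(m_v-p_v)/2}$ cancel by
Lemma \ref{lem.plane}, which leaves
$$
q^{\omega n^2/4}\,\mult_q(f)\,q^{\exc(f)}\beta_n(f).
$$
Sum over $f$ and divide by $q^{\omega n(n+2)/4}$. The power of $q$ in front of
the sum has exponent
$$
\frac{n\rot(K)}2+\frac{\omega n^2}4-\frac{\omega n(n+2)}4=\delta(K,n).
$$
This proves Theorem \ref{thm.flow}, and with it Theorem \ref{thm.main}. \qed

\appendix

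\section{The original commutation relations}
\label{sec.app}

This appendix is not used in the proofs. It explains why the conventions of
\cite{GL} had to be changed. Here the empty positions in row $i$ of $B_K$ hold
the variable $z_i$, as in \cite[Definition 1.3]{GL}.

\begin{proposition}
There is a knot diagram with writhe $0$ and without kinks that has the
following property. For every $n\geq1$ and all orderings of the rows and of the
columns of $B_K$, no linear map on the algebra of \cite[Definition 1.1]{GL}
takes the values prescribed in \cite[Definition 1.2]{GL}.
\end{proposition}

\begin{proof}
In the closure of the positive braid $\sigma_1^5$, the five partarcs in the
left position form a pentagon. Each of them leaves a crossing $v_i$ on the
understrand and enters the next crossing $v_{i+1}$ on the overstrand, where
$i\in\BZ/5$. Form the connected sum with the mirror diagram along one of the
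other partarcs, and choose the special arc inside the mirror summand. Then
$N=9$ and $t(u_{v_i})=t(r_{v_{i+1}})$.

Put $e_{2i}=r_{v_i}$ and $e_{2i+1}=u_{v_i}$, with indices in $\BZ/10$. These
are all the edges in the rows $v_i$. They form a decagon in which consecutive
entries share a row or a column. Two of them at cyclic distance at least $3$
are opposite corners of a minor whose other two corners are $z$'s.

We claim that one such pair lies on the antidiagonal of its minor. If not, then
in each such pair one entry is above and to the left of the other; denote this
relation by $\prec$. Since consecutive entries share a row or a column,
$$
e_j\prec e_{j+5}\ \Longrightarrow\ e_j\prec e_{j+6}\ \Longrightarrow\
e_{j+1}\prec e_{j+6}.
$$
Five such steps lead from $e_j\prec e_{j+5}$ to $e_{j+5}\prec e_j$, which is
absurd.

So there is a minor
$\left(\begin{smallmatrix}z&b\\c&z'\end{smallmatrix}\right)$ in two rows of
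positive sign. These rows contain only four edges, so some column consists of
$z$ and $z'$ in these rows, and \eqref{eq.rq} gives $z'z=qzz'$. The rule of
\cite{GL} gives $bc=q^\kappa cb$ with $\kappa\in\{-1,0\}$. The last relation in
\eqref{eq.rq} now reads
$$
(1-q)\,zz'=(q^{-1}-q^{\kappa+1})\,cb .
$$
Both sides are multiples of canonical monomials. The prescribed value of $zz'$
is $0$. The prescribed value of $cb$ is a power of $q$ times a power of
$1-q^{-n}$, which is not $0$. This is possible only for $\kappa=-2$.
\end{proof}

We also note that \cite[Section 5.1]{GL} applies different permutations to the
rows and to the columns. In general this changes $\Ferm$, already for $q=1$.
That is why Theorem \ref{thm.main} uses the same permutation for both.

\begin{thebibliography}{GLZ}

\bibitem[BG]{BG} D. Bar-Natan and S. Garoufalidis,
{\em On the Melvin-Morton-Rozansky conjecture},
Invent. Math. {\bf 125} (1996) 103--133.

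\bibitem[CF]{CF} P. Cartier and D. Foata,
{\em Probl\`emes combinatoires de commutation et r\'earrangements},
Lecture Notes in Math. {\bf 85}, Springer, 1969.

\bibitem[FH]{FH} D. Foata and G.-N. Han,
{\em A basis for the right quantum algebra and the ``$1=q$'' principle},
arXiv:math/0603463.

\bibitem[GLZ]{GLZ} S. Garoufalidis, T.T.Q. L\^e and D. Zeilberger,
{\em The quantum MacMahon Master Theorem}, arXiv:math/0303319.

\bibitem[GL]{GL} S. Garoufalidis and M. Loebl,
{\em A non-commutative formula for the colored Jones function},
Math. Ann. {\bf 336} (2006) 867--900, arXiv:math/0411505.

\bibitem[HL]{HL} V. Huynh and T.T.Q. L\^e,
{\em On the colored Jones polynomial and the Kashaev invariant},
arXiv:math/0503296.

\bibitem[J]{J} V.F.R. Jones,
{\em Hecke algebra representations of braid groups and link polynomials},
Ann. of Math. {\bf 126} (1987) 335--388.

\bibitem[KM]{KM} U. Kaiser and R. Mishra,
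{\em On the geometry of two state models for the colored Jones polynomial},
J. Knot Theory Ramifications (2024), arXiv:2209.06973.

\bibitem[KP]{KP} M. Konvalinka and I. Pak,
{\em Non-commutative extensions of the MacMahon Master Theorem},
arXiv:math/0607737.

\bibitem[LW]{LW} X.-S. Lin and Z. Wang,
{\em Random walk on knot diagrams, colored Jones polynomial and Ihara-Selberg
zeta function}, arXiv:math/9812039.

\bibitem[O]{O} T. Ohtsuki,
{\em Quantum invariants}, Series on Knots and Everything {\bf 29},
World Scientific, 2002.

\bibitem[RT]{RT} N. Reshetikhin and V. Turaev,
{\em Ribbon graphs and their invariants derived from quantum groups},
Comm. Math. Phys. {\bf 127} (1990) 1--26.

\bibitem[Ro]{Ro} L. Rozansky,
{\em The universal $R$-matrix, Burau representation and the Melvin-Morton
expansion of the colored Jones polynomial}, arXiv:q-alg/9604005.

\bibitem[W]{W} D.B. Wilson,
{\em Generating random spanning trees more quickly than the cover time},
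Proc. 28th ACM Symposium on Theory of Computing (1996) 296--303.

\end{thebibliography}

\end{document}
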